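\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nb}{\overline{n}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{problem}{Problem}

\begin{document}
\title{\bf Dirichlet Series with Zeros and Poles of Finite Density Are Quotients of Exponential Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all general Dirichlet series that attain the linear lower bound for zeros and poles proposed by Bombieri and Perelli and proved by Li. If such a series continues to a meromorphic function of finite order, then the number of its distinct zeros and poles in $|s|\le r$, divided by $r$, tends to a limit. This limit is finite exactly when the series is a quotient of two exponential polynomials. The dichotomy persists in discs of logarithmic radius. We deduce a Picard type theorem, a description of the pairs of L-functions whose zeros differ in only $O(r)$ places, and a uniqueness theorem. No Euler product is assumed.
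\end{abstract}

\section{Introduction and the main results}

We study {\it general Dirichlet series}
\begin{equation}\label{series}
f(s)=\sum_{n=1}^{\infty}a_ne^{-\lambda_ns},\qquad \lambda_1<\lambda_2<\cdots,\quad \lambda_n\to+\infty,\qquad s=\sigma+it,
\end{equation}
which converge in a half-plane and continue meromorphically to $\C$. The series is {\it ordinary} if $\lambda_n=\log n$. Let $n(r,a;f)$ count the $a$-points of $f$ in $|s|\le r$ with multiplicity, let $\nb(r,a;f)$ count them without multiplicity, and let $T(r,f)$ be the Nevanlinna characteristic. Background can be found in \cite{HR} and \cite{Ha}.

The question of how few zeros and poles such a function can have arises when one compares the zeros of two L-functions by forming their quotient (\cite{MM}, \cite{BP1}, \cite{BP2}). Bombieri and Perelli \cite{BP2} obtained a lower bound of order $r^\gamma$ for each $\gamma<1$ and asked for the exponent $1$. Li \cite{Li} supplied it.

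\begin{theoremA}[Li]
Suppose that an exponential series with arbitrary real exponents converges uniformly in a right half-plane, has a finite nonzero limit as $\sigma\to+\infty$, and extends to a nonconstant meromorphic function $f$ of finite order. Then
\[
\limsup_{r\to\infty}\frac{n(r,0;f)+n(r,\infty;f)}{r}>0.
\]
If the order is less than $2$, the lower limit is positive as well.
\end{theoremA}

By an {\it exponential polynomial} we mean a finite sum $P(s)=\sum p(x)e^{-xs}$ with real exponents $x$ and constant complex coefficients. We say that a quotient of two exponential polynomials is {\it of rational type}. Such a function has $O(r)$ zeros and poles, all in a vertical strip, so the order $r$ in Theorem A cannot be raised. These examples are very special, however, and they leave open what happens for every other series.

\begin{problem}
Which general Dirichlet series have only $O(r)$ zeros and poles in $|s|\le r$?
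\end{problem}

The closest earlier results that we know come from the theory of Fourier quasicrystals. Olevskii and Ulanovskii \cite{OU} proved that a Fourier quasicrystal on the line with positive integer masses is the zero divisor of an exponential polynomial, and Favorov \cite{Fa} extended this to sets in a strip. See also \cite{Go}, and \cite{AK}, \cite{We} for higher dimensions. In our terms, \cite{OU} and \cite{Fa} concern entire functions, and the exponential polynomial is obtained as a canonical product over the zeros. Once poles are present, the series controls only the difference of two divisors, and there is no evident reason for either canonical product to be a Dirichlet series. We solve the problem by a different method.

\begin{theorem}\label{main}
Let the series (\ref{series}) converge in a half-plane and continue to a meromorphic function $f\not\equiv0$ of finite order, or more generally with $\log^+T(r,f)=o(r)$. Then
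\[
\lim_{r\to\infty}\frac{\nb(r,0;f)+\nb(r,\infty;f)}{r}
\]
exists in $[0,+\infty]$. It is finite if and only if $f$ is a quotient of two exponential polynomials, and it is zero only for $f=ce^{-\lambda s}$.
\end{theorem}

Thus a linear bound along a single sequence of radii, with multiplicities ignored, forces $f$ to be of rational type. Nothing is assumed about the position of the zeros and poles. The theorem is a counterpart for Dirichlet series of Kronecker's rationality criterion for power series.

\medskip\noindent
{\bf Remark.} Theorem \ref{main} is sharp in four respects.

\smallskip\noindent
(i) No rate of divergence can be given, even for entire ordinary Dirichlet series of order $1$. For positive integers $k_1<k_2<\cdots$ put $f(s)=\prod_j(1-2^{-s-k_j})$. Both $n(r,0;f)$ and $T(r,f)$ are $O(r\,\#\{j:k_j\le r\})$ for large $r$, and the last factor may grow as slowly as we please. The zeros lie in no vertical strip, so $f$ is not of rational type.

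\smallskip\noindent
(ii) The growth condition cannot be weakened to $\log^+T(r,f)\le\epsilon r$ for any $\epsilon>0$. The Dirichlet series $\exp(e^{-\epsilon s})$ satisfies this bound and has no zeros or poles.

\smallskip\noindent
(iii) The condition $\lambda_n\to+\infty$, which Theorem A does not require, is needed here. The entire function $1+\sum_{n\ge1}2^{-n}e^{-(2-1/n)s}$ has exponential type and hence $O(r)$ zeros. Its exponents accumulate, so it is not of rational type.

\smallskip\noindent
(iv) Both zeros and poles must be counted, as $\zeta(s)$ and $1/\zeta(s)$ show.

\medskip
We shall prove a more precise statement, which evaluates the limit and applies to discs far from the origin. Let $\mathcal D$ be the class of meromorphic functions $f\not\equiv0$ on $\C$ which, in some right half-plane, are quotients of two convergent series (\ref{series}).

The {\it width} $w(P)$ of a nonzero exponential polynomial is its largest exponent minus its smallest, so that $w(PQ)=w(P)+w(Q)$. Let $\mathcal G$ be a finitely generated subgroup of $\R$. The exponential polynomials with exponents in $\mathcal G$ form a ring $\C[\mathcal G]$ of Laurent polynomials in finitely many variables. It has unique factorization, and its units are the monomials. Every $f\not\equiv0$ of rational type can therefore be written, for a suitable $\mathcal G$, as
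\begin{equation}\label{factor}
f(s)=ce^{-\lambda s}H_1(s)^{m_1}\cdots H_k(s)^{m_k},
\end{equation}
with pairwise non-associated irreducible $H_i\in\C[\mathcal G]$ and nonzero integers $m_i$. We put $W(f)=w(H_1)+\cdots+w(H_k)$. That this does not depend on $\mathcal G$ is part of the next theorem. If $f$ is not of rational type we put $W(f)=+\infty$. Finally, $\nb(\Delta;f)$ denotes the number of distinct zeros and poles of $f$ in a set $\Delta$.

\begin{theorem}\label{local}
Let $f\in\mathcal D$, and let $\Delta_j=\{|s-i\tau_j|\le r_j\}$ with $\tau_j\in\R$ and $r_j\to\infty$. Suppose that
\begin{equation}\label{growth}
\log\bigl(R_j+T(R_j,f)\bigr)=o(r_j),\qquad\text{where } R_j=4(|\tau_j|+r_j).
\end{equation}
Then
\[
\lim_{j\to\infty}\frac{\nb(\Delta_j;f)}{r_j}=\frac{W(f)}{\pi}.
\]
\end{theorem}

\section{Consequences of Theorem \ref{local}}

Theorem \ref{main} follows on taking $\tau_j=0$ and an arbitrary sequence $r_j\to\infty$, since every $H_i$ in (\ref{factor}) has positive width.

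We shall often use the following classical fact (see \cite{La}). The zeros of a nonzero exponential polynomial $P$ lie in a vertical strip, and those with $t_1\le t\le t_2$ number $w(P)(t_2-t_1)/2\pi+O(1)$ with multiplicity, uniformly in $t_1,t_2$. Hence, uniformly in $\tau\in\R$,
\begin{equation}\label{polya}
\#\{\text{zeros of $P$ in $|s-i\tau|\le r$, with multiplicity}\}=\frac{w(P)}{\pi}\,r+O(1).
\end{equation}
Compare (\ref{polya}) for $H_1\cdots H_k$ with Theorem \ref{local} for the function (\ref{factor}). We see that the multiple zeros of this product in $|s|\le r$ have total multiplicity $o(r)$; for earlier bounds on common zeros, see \cite{LW}. So if $f=P/Q$ with $P,Q$ coprime in $\C[\mathcal G]$, then
\begin{equation}\label{mult}
n(r,0;f)=\frac{w(P)}\pi\,r+o(r),\qquad n(r,\infty;f)=\frac{w(Q)}\pi\,r+o(r).
\end{equation}

For all other functions of finite order in $\mathcal D$, the excess of zeros and poles is visible at every height.

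\begin{corollary}\label{logdisc}
Let $f\in\mathcal D$ have finite order and not be of rational type. For every $M>0$ there is a $C>0$ such that each disc $|s-i\tau|\le r$ with $\tau\in\R$ and $r\ge C\log(2+|\tau|)$ contains at least $Mr$ distinct zeros and poles of $f$.
\end{corollary}

Otherwise there would be discs with $r_j\ge j\log(2+|\tau_j|)$ and $\nb(\Delta_j;f)<Mr_j$. They satisfy (\ref{growth}), which contradicts Theorem \ref{local}.

Rational type is usually easy to exclude. Expanding $1/Q$ as a geometric series shows that the exponents occurring in a Dirichlet series $P/Q$ lie in a finitely generated group. Among functions of finite order, Corollary \ref{logdisc} therefore covers every ordinary Dirichlet series that involves infinitely many primes. It also covers every Beurling or Ruelle zeta function $\prod_k(1-e^{-\ell_ks})^{-1}$ of finite order whose lengths $\ell_k$ lie in no finitely generated group.

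\medskip
A M\"obius transformation of a nonconstant $f$ preserves membership of $\mathcal D$ and rational type, and changes $T(r,f)$ by $O(1)$. This gives a theorem of Picard type in which two values suffice, where general meromorphic functions require three.

\begin{corollary}\label{picard}
Let $f\in\mathcal D$ satisfy $\log^+T(r,f)=o(r)$ and not be of rational type. Then for any distinct $a,b\in\C\cup\{\infty\}$,
\[
\lim_{r\to\infty}\frac{\nb(r,a;f)+\nb(r,b;f)}{r}=+\infty.
\]
In particular, $\nb(r,a;f)=O(r)$ holds for at most one value $a$.
\end{corollary}

Next is the analogue of the characterization of rational functions by $T(r,f)=O(\log r)$.

\begin{corollary}
A function $f\in\mathcal D$ is of rational type if and only if
\[
\liminf_{r\to\infty}T(r,f)/r<\infty.
\]
\end{corollary}

Necessity is clear. Conversely, suppose $T(R_j,f)=O(R_j)$ with $R_j\to\infty$. The discs $|s|\le R_j/4$ satisfy (\ref{growth}), and by Jensen's formula they contain $O(R_j)$ zeros and poles. Hence $W(f)<\infty$.

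\medskip
We turn to L-functions. As in \cite{BP2} and \cite{Li}, we require no Euler product. An {\it L-function} is a series $F(s)=\sum a_nn^{-s}$ with $a_1=1$, absolutely convergent for $\sigma>1$, such that $(s-1)^mF(s)$ is entire of finite order for some $m$, and
\begin{equation}\label{fe}
\Lambda(s):=k^s\prod_{\nu=1}^J\Gamma(\alpha_\nu s+\mu_\nu)F(s)=\omega\overline{\Lambda(1-\bar s)},
\end{equation}
where $k,\alpha_\nu>0$, $\Re\mu_\nu\ge0$ and $|\omega|=1$. It has {\it positive degree} if $J\ge1$. With $m_F(\rho)$ the multiplicity of $\rho$ as a zero of $F$, put
\[
D_{F,G}(r)=\sum_{|\rho|\le r}|m_F(\rho)-m_G(\rho)|.
\]
Li \cite{Li} proved that $D_{F,G}(r)\gg r$ for distinct L-functions. We can now say exactly when this is the true order.

\begin{corollary}\label{symm}
Let $F\not\equiv G$ be L-functions. Then one of the following holds.

{\rm(a)} $F/G=P/Q$ for coprime Dirichlet polynomials $P=1+\cdots+p_MM^{-s}$ and $Q=1+\cdots+q_NN^{-s}$ with $p_Mq_N\ne0$, and
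\[
D_{F,G}(r)\sim\frac{\log (MN)}{\pi}\,r.
\]

{\rm(b)} $D_{F,G}(r)/r\to\infty$, even if each $\rho$ is counted at most once, and the conclusion of Corollary \ref{logdisc} holds for $F/G$.
\end{corollary}

\begin{proof}
The function $f=F/G$ is an absolutely convergent ordinary Dirichlet series far to the right, and $D_{F,G}(r)=n(r,0;f)+n(r,\infty;f)+O(1)$. If $f$ is not of rational type we get (b).

Otherwise $Qf=P$ with $Q\ne0$. Keep only the terms of $P$ and $Q$ whose exponents lie in one suitable coset of $\log\mathbb Q_{>0}$, and multiply by an exponential. We may then take $P,Q$ to be polynomials in finitely many of the variables $z_p=p^{-s}$, $p$ prime, and after cancellation they are coprime. Now $f$ is a power series in the same variables, convergent near the origin and equal to $1$ there. If $Q$ vanished at the origin, then $P=Qf$ would vanish on the germ of the hypersurface $Q=0$, contrary to coprimality. So both constant terms can be normalized to $1$, and (\ref{mult}) gives (a).
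\end{proof}

In case (b) one expects the order $r\log r$, which was obtained in \cite{BP1} for Euler products under further hypotheses. We do not prove any rate of divergence here.

Li also showed that, for $a\ne1$, an L-function is determined by its $a$-points with $o(r)$ exceptions. For positive degree and $a\ne0$, any exceptional set of finite lower density can be allowed, and the value $1$ is no longer special.

\begin{corollary}\label{unique}
Let $F,G$ be L-functions of positive degree, with possibly different functional equations, and let $a\in\C$, $a\ne0$. Let $e(r)$ be the number of points in $|s|\le r$ at which $F-a$ and $G-a$ have different orders. If $\liminf e(r)/r<\infty$, then $F\equiv G$.
\end{corollary}

\begin{proof}
By Theorem \ref{local}, $(F-a)/(G-a)=P/Q$ with nonzero exponential polynomials $P,Q$. Thus $QF-PG=a(Q-P)$. Suppose that $P\ne Q$.

By (\ref{fe}) and the reflection formula, $F=\Theta_FS_F$, where $S_F(s)=\prod_\nu\sin\pi(\alpha_\nu s+\mu_\nu)$ and $\Theta_F$ is holomorphic far to the left. Stirling's formula gives $\log|\Theta_F(s)|/|\sigma|\to+\infty$ as $\sigma\to-\infty$ along any horizontal line. In the same way $G=\Theta_GS_G$.

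For large $n$ the function $F$ vanishes at $s_n=-(n+\mu_1)/\alpha_1$. Hence
\[
G(s_n)=a\,\frac{P(s_n)-Q(s_n)}{P(s_n)}
\]
is nonzero for large $n$ and is $O(e^{Cn})$. It follows that $S_G(s_n)$ is nonzero for large $n$ and tends to $0$. But this sequence is a finite linear combination of sequences $e^{i\theta n}$ with real $\theta$, and such a combination tends to $0$ only if it vanishes identically. So $P=Q$.
\end{proof}

The use of the trivial zeros follows Ki \cite{Ki} and Gonek, Haan and Ki \cite{GHK}, who treat values shared without multiplicity and without an exceptional set. Corollary \ref{unique} fails for $a=0$, as the pair $\zeta(s)$, $(1+2^{1/2-s})\zeta(s)$ shows.

\section{Proof of Theorem \ref{local}}

Throughout, $f\in\mathcal D$, the discs $\Delta_j$ satisfy (\ref{growth}), and
\[
g=\frac{f'}f,\qquad \delta=\pi\liminf_{j\to\infty}\frac{\nb(\Delta_j;f)}{r_j}.
\]
The letters $c,C$ denote positive constants independent of $j$.

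The plan is to show that, when $\delta<\infty$, the Dirichlet coefficients of $g$ satisfy a linear recurrence with finitely many real shifts. Each zero or pole imposes one linear condition on a test function, so a large space of test functions nearly annihilates the coefficients (Lemma \ref{test}). A dimension count turns this into an exact recurrence on a bounded interval (Lemma \ref{finite}). A second application makes the recurrence hold on a half-line (Lemma \ref{exact}). Finally, the integrality of the residues of $g$ leads back to $f$ (Lemma \ref{integrate}).

Several of these ideas have precedents. Lemma \ref{test} is a local form of the explicit formula for general Dirichlet series (cf.\ \cite{MP}). Counting distinct zeros as linear conditions in an explicit formula is also central to \cite{AF}. Lemma \ref{finite} combines a comparison of dimensions in the manner of Landau \cite{Lan} with the boundary argument that produces finitely supported solutions over amenable groups (\cite{El}, \cite{KLS}). Lemma \ref{exact} is modelled on the proof of Kronecker's criterion by Pad\'e approximation.

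\medskip
Besides (\ref{polya}) we use two standard estimates. First, the differentiated Poisson--Jensen formula in $|s|<R/2$ (see \cite{Ha}, p.~36) gives, for $R\ge2$ and $|s|\le R/4$,
\[
|g(s)|\le\frac CR\bigl(T(R,f)+1\bigr)+\sum_\rho\frac2{|s-\rho|}.
\]
Here $\rho$ runs with multiplicity over the zeros and poles in $|s|<R/2$, of which there are at most $C(T(R,f)+1)$. Therefore
\begin{equation}\label{area}
\iint_{|s|\le R/4}|g|\,d\sigma\,dt\le CR\bigl(T(R,f)+1\bigr).
\end{equation}
Second, partial summation shows that for a convergent series (\ref{series}) there is a $\sigma_0\ge1$ such that, for every $X>0$,
\begin{equation}\label{abel}
\sum_{\lambda_n>X}a_ne^{-\lambda_ns}=O_X\bigl(|s|e^{-X\sigma}\bigr)\qquad(\sigma\ge\sigma_0).
\end{equation}

If $\beta:\R\to\C$ has locally finite support and $v:\R\to\C$ has bounded support, we write
\[
(\beta*v)(y)=\sum_\gamma\beta(\gamma)v(y-\gamma).
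\]
This is always a finite sum.

\begin{lemma}\label{expand}
There are a number $\sigma_0\ge1$ and a function $b$ with locally finite support in $[0,\infty)$ and $b(0)\in\R$, with the following properties.

{\rm(a)} The function $g$ has no pole in $\Omega=\{s:\sigma\ge\max(\sigma_0,\log|s|)\}$, and for each $X>0$,
\[
g(s)=g_X(s)+O_X(e^{-X\sigma})\quad\text{in }\Omega,\qquad\text{where }g_X(s)=\sum_{\gamma\le X}b(\gamma)e^{-\gamma s}.
\]

{\rm(b)} If $q$ and $b*q$ both have finite support and $Q(s)=\sum q(x)e^{-xs}$, then $Qg$ is an exponential polynomial.
\end{lemma}

\begin{proof}
Up to a constant factor, $f=e^{-\lambda s}F/G$, where $\lambda$ is real and $F,G$ are convergent Dirichlet series with first term $1$. Then
\[
g=\frac{F'G-FG'-\lambda FG}{FG}.
\]
The estimate (\ref{abel}) applies to $F,G,F',G'$. Use it with $X+1$ in place of $X$, and note that $|s|\le e^\sigma$ in $\Omega$. This shows that each of these four series has an expansion of the kind stated in (a). In particular $|FG-1|\le1/2$ in $\Omega$ if $\sigma_0$ is large. Expanding $1/(FG)$ as a geometric series proves (a), with $b(0)=-\lambda$. The support of $b$ lies in the additive semigroup generated by the exponents of $F$ and $G$, which is locally finite.

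For (b), let $P(s)=\sum(b*q)(y)e^{-ys}$ and $h=Q(F'G-FG'-\lambda FG)-PFG$. The formal expansion of $h$ is zero. So (\ref{abel}) gives $h(s)=O_X(|s|^2e^{-X\sigma})$ in $\sigma\ge\sigma_0$ for every $X$. By the Phragm\'en--Lindel\"of principle, the bounded function $h(s)s^{-2}e^{X(s-\sigma_0)}$ is bounded in this half-plane by its supremum on $\sigma=\sigma_0$, which does not depend on $X$. Letting $X\to\infty$ gives $h=0$, that is, $Qg=P$.
\end{proof}

Given $U>0$ and $0<\epsilon<1/4$, let $\mathcal P_j\subset L^2(0,U)$ be spanned by the orthogonal functions $e^{i\xi x}$ with
\[
\xi\in\Xi_j=\{\xi\in\tau_j+(2\pi/U)\mathbb Z:\ |\xi-\tau_j|\le(1-2\epsilon)r_j\}.
\]
Its dimension is $N_j\sim(1-2\epsilon)Ur_j/\pi$.

\begin{lemma}\label{test}
Let $0<\kappa<U/6$. There are functions $\chi_j\in C_c^\infty(0,U)$, with $0\le\chi_j\le1$ and $\chi_j=1$ on $[3\kappa,U-3\kappa]$, and subspaces $\mathcal V_j\subset\mathcal P_j$ of codimension at most $\nb(\Delta_j;f)$, such that for each fixed $V>U$,
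\[
\sup\bigl\{|(b*(\chi_jp))(y)|:\ U\le y\le V,\ p\in\mathcal V_j,\ \|p\|_2=1\bigr\}\longrightarrow0\qquad(j\to\infty).
\]
\end{lemma}

\begin{proof}
We take $j$ large and omit it from the notation. Fix a smooth probability density $\psi$ supported in $[-1,1]$, and put
\[
A=\|\psi'\|_1/\kappa,\qquad L=\lfloor\epsilon r/(eA)\rfloor.
\]
Let $\chi$ be the usual convolution of the indicator function of $[2\kappa,U-2\kappa]$ with $L$ copies of $(L/\kappa)\psi(Lx/\kappa)$. It has the stated properties. Placing one derivative on each copy gives
\[
\|\chi^{(L)}\|_1\le U(AL)^L\le U(\epsilon r/e)^L.
\]
Let $\mathcal V$ consist of those $p\in\mathcal P$ for which $\int\chi(x)p(x)e^{-\rho x}dx=0$ at every zero and pole $\rho$ of $f$ in $\Delta$. Take $p\in\mathcal V$ with $\|p\|_2=1$ and $y\in[U,V]$, and put
\[
v=\chi p,\qquad \Phi(s)=\int_0^Uv(x)e^{s(y-x)}dx.
\]
The poles of $g$ are simple, so $g\Phi$ is holomorphic on $\Delta$.

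Suppose that $|s-i\tau|\ge(1-\epsilon)r$. For $\xi\in\Xi$ we then have both $|s-i\xi|\ge\epsilon r$ and $|s-i\xi|\ge\epsilon|s-i\tau|$. Since $0<y-x<V$, integrating by parts $L$ times gives
\[
\Bigl|\int\chi(x)e^{i\xi x}e^{s(y-x)}dx\Bigr|\le Ue^{-L}\frac{r^2}{|s-i\tau|^2}\,e^{V\max(\sigma,0)}.
\]
The coefficients of $p$ have absolute sum at most $\sqrt{N/U}\le Cr$. Hence
\begin{equation}\label{phi}
|\Phi(s)|\le\frac{Cr^3e^{-L}}{|s-i\tau|^2}\,e^{V\max(\sigma,0)}\qquad\text{for }|s-i\tau|\ge(1-\epsilon)r.
\end{equation}

By (\ref{area}) there is a circle $\mathcal C$, with centre $i\tau$ and radius in $[(1-\epsilon)r,r]$, on which $g$ has no pole and
\[
\int_{\mathcal C}|g|\,|ds|\le CR\bigl(T(R,f)+1\bigr).
\]
By (\ref{growth}) we have $\sigma_0\le\log R<r/2$. So the line $\mathcal L=\{\sigma=\log R\}$ contains a chord $\ell$ of $\mathcal C$, and the part of $\Delta$ on or to the right of $\mathcal L$ lies in $\Omega$. Fourier inversion gives $\int_{\mathcal L}e^{-\gamma s}\Phi(s)\,ds=2\pi i\,v(y-\gamma)$, and $v(y-\gamma)=0$ for $\gamma>V$. Therefore
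\[
2\pi i\,(b*v)(y)=\int_{\mathcal L}g_V\Phi\,ds=\int_\ell g\Phi\,ds+\int_\ell(g_V-g)\Phi\,ds+\int_{\mathcal L\setminus\ell}g_V\Phi\,ds.
\]
In the first integral on the right, replace $\ell$ by the left arc of $\mathcal C$, where $e^{V\max(\sigma,0)}\le R^V$. In the second, replace $\ell$ by the right arc, where $g_V-g=O(e^{-V\sigma})$. In the third, $g_V$ is bounded and $|t-\tau|\ge r/2$. Now (\ref{phi}) applies on all three paths, and gives
\[
|(b*v)(y)|\le Ce^{-L}R^{V+2}\bigl(T(R,f)+1\bigr).
\]
Since $L\ge cr$, this tends to $0$ by (\ref{growth}).
\end{proof}

The next lemma is the main step. It produces an exact relation from approximate ones, and it is here that the local finiteness of the exponents is decisive.

\begin{lemma}\label{finite}
Assume that $\delta<\infty$. Let $a\ge0$, let $q_0$ have finite support in $[0,a]$, and put $\beta=b*q_0$. For any $U>\delta$ and $V>a+U$ there is a function $q\ne0$, with finite support in $(0,U)$, such that $\beta*q=0$ on $[a+U,V]$.
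\end{lemma}

\begin{proof}
Pass to a subsequence along which $\pi\nb(\Delta_j;f)/r_j\to\delta$. Choose $\epsilon,\theta\in(0,1/4)$ with $\delta<(1-4\theta)(1-2\epsilon)U$, and apply Lemma \ref{test} with $\kappa=\theta U/6$. Again we take $j$ large and omit it. Let $p_1,\dots,p_m$ be an orthonormal basis of $\mathcal V$, so that $4\theta N\le m\le N$, and put $v_l=\chi p_l$. We have $(\beta*v_l)(y)=\sum_xq_0(x)(b*v_l)(y-x)$, so Lemma \ref{test} gives
\begin{equation}\label{small}
(\beta*v_l)(y)=o(1)\qquad\text{uniformly in $l$ and in }y\in[a+U,V].
\end{equation}

Restricting a linear functional from $\mathcal P$ to $\mathcal V$ does not increase its norm. Thus, for a finite set $X\subset(0,U)$ and $z\in\C^X$,
\begin{align}
\sum_{l=1}^m\Bigl|\sum_{x\in X}z(x)p_l(x)\Bigr|^2&\le\frac1U\sum_{\xi\in\Xi}\Bigl|\sum_{x\in X}z(x)e^{i\xi x}\Bigr|^2\nonumber\\
&\le\frac NU\|z\|^2+\frac1U\sum_{x\ne x'}\frac{|z(x)z(x')|}{|\sin(\pi(x-x')/U)|}.\label{bessel}
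\end{align}
For a single point this says that $\sum_l|p_l(x)|^2\le N/U$. Since $\int_0^U(1-\chi^2)\le\theta U$, we obtain
\begin{equation}\label{lower}
\sum_{l=1}^m\|v_l\|_2^2\ge m-\theta N\ge3\theta N.
\end{equation}
We now suppose that no $q$ as in the lemma exists, and contradict (\ref{lower}).

Let $B$ be the finite set of $\gamma\in[0,V]$ with $\beta(\gamma)\ne0$. It generates a free abelian group of finite rank. Take a large box $K$ with respect to a basis of this group, so that
\[
|K\setminus K^\circ|\le\theta|K|,\qquad\text{where }K^\circ=\{x\in K:\ x+B-B\subset K\}.
\]
The set $K$ does not depend on $j$. For $u\in\R$ define
\begin{gather*}
X_u=(u+K)\cap(0,U),\qquad X_u^\circ=(u+K^\circ)\cap(0,U),\\
Y_u=(X_u^\circ+B)\cap[a+U,V],
\end{gather*}
and let $M_u:\C^{X_u}\to\C^{Y_u}$ be the matrix with entries $\beta(y-x)$. Since $Y_u-B\subset u+K$, every function $v$ vanishing outside $(0,U)$ satisfies
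\begin{equation}\label{matrix}
M_u(v|_{X_u})=(\beta*v)|_{Y_u}.
\end{equation}
If $q$ is supported in $X_u^\circ$, then $\beta*q$ vanishes at every point of $[a+U,V]$ outside $Y_u$. If also $M_uq=0$, it vanishes on all of $[a+U,V]$, and so $q=0$ by our supposition. Thus $\ker M_u$ meets $\C^{X_u^\circ}$ only in $0$, whence
\begin{equation}\label{kernel}
\dim\ker M_u\le|X_u\setminus X_u^\circ|.
\end{equation}

Let $\Pi_u$ be the orthogonal projection of $\C^{X_u}$ onto $\ker M_u$, and write $z_l=v_l|_{X_u}$. Every $M_u$ is a submatrix of the single finite matrix $(\beta(y-x))_{y\in K+B,\,x\in K}$. Hence $\|z-\Pi_uz\|\le C\|M_uz\|$ for all $z$, with $C$ independent of $u$. By (\ref{small}) and (\ref{matrix}),
\[
\sum_l\|z_l-\Pi_uz_l\|^2=o(N)\qquad\text{uniformly in }u.
\]
Differences of distinct points of $X_u$ belong to a fixed finite set disjoint from $U\mathbb Z$. So for a unit vector $\eta\in\C^{X_u}$, the bound (\ref{bessel}) with $z=\chi\bar\eta$ gives $\sum_l|\langle z_l,\eta\rangle|^2\le N/U+C$. Summing over an orthonormal basis of $\ker M_u$ and using (\ref{kernel}), we find
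\[
\sum_l\|\Pi_uz_l\|^2\le|X_u\setminus X_u^\circ|\,(N/U+C).
\]
Adding the last two estimates gives
\[
\sum_{l=1}^m\sum_{x\in K}|v_l(u+x)|^2\le\frac NU\,|X_u\setminus X_u^\circ|+o(N)\qquad\text{uniformly in }u.
\]
Integrate over the fixed bounded set of $u$ for which $X_u$ is nonempty. Since $\int|X_u\setminus X_u^\circ|\,du=U|K\setminus K^\circ|$, the result is
\[
|K|\sum_l\|v_l\|_2^2\le N|K\setminus K^\circ|+o(N)\le\theta|K|N+o(N).
\]
This contradicts (\ref{lower}) for large $j$.
\end{proof}

\begin{lemma}\label{exact}
If $\delta<U<\infty$, there is an exponential polynomial $Q\ne0$ with $w(Q)<U$ such that $Qg$ is an exponential polynomial.
\end{lemma}

\begin{proof}
Apply Lemma \ref{finite} to $b$ itself, with $a=0$ and $V=2U$. We obtain $q\ne0$, finitely supported in $(0,U)$, such that $\beta=b*q$ vanishes on $[U,2U]$. By Lemma \ref{expand}(b) it suffices to show that $\beta$ vanishes on $[U,\infty)$.

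If it does not, there is a least $\gamma_0>2U$ with $\beta(\gamma_0)\ne0$. Apply Lemma \ref{finite} again, with $q_0=q$, $a=U$ and $V=\gamma_0+U$. We obtain $q_1\ne0$, finitely supported in $(0,U)$, with $\beta*q_1=0$ on $[2U,\gamma_0+U]$. Let $x_1$ be the least point of its support. Any other point $x$ of the support satisfies $U<\gamma_0+x_1-x<\gamma_0$, so $\beta(\gamma_0+x_1-x)=0$. Consequently
\[
0=(\beta*q_1)(\gamma_0+x_1)=\beta(\gamma_0)q_1(x_1)\ne0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{count}
Suppose that $g=P_0/Q_0$ with $P_0,Q_0$ coprime in $\C[\mathcal G]$, where $\mathcal G$ is finitely generated. Then $\nb(\Delta_j;f)/r_j\to w(Q_0)/\pi$.
\end{lemma}

\begin{proof}
Every zero or pole of $f$ is a zero of $Q_0$. By (\ref{polya}), the upper limit is at most $w(Q_0)/\pi$, and in particular $\delta<\infty$. For $U>\delta$, Lemma \ref{exact} gives exponential polynomials $P$ and $Q\ne0$ with $QP_0=PQ_0$ and $w(Q)<U$. After multiplying by an exponential we may assume that $0$ is an exponent of $Q$. Let $P^*,Q^*$ consist of those terms of $P,Q$ whose exponents lie in $\mathcal G$. Then $Q^*\ne0$ and $Q^*P_0=P^*Q_0$, so $Q_0$ divides $Q^*$. Hence $w(Q_0)\le w(Q^*)<U$. Letting $U\downarrow\delta$ gives $w(Q_0)\le\delta$, which is the required lower bound.
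\end{proof}

\begin{lemma}\label{integrate}
Under the hypothesis of Lemma \ref{count}, $f$ is of rational type.
\end{lemma}

\begin{proof}
We keep $\mathcal G$ and the discs fixed, and use induction on the number of irreducible factors of $Q_0$, counted with multiplicity.

Suppose first that $Q_0$ is a unit. Then $g$ is an exponential polynomial which tends to the real number $b(0)$ as $s\to+\infty$ along the real axis. So $f=\exp(b(0)s+E(s))$, where $E$ is an exponential polynomial with nonnegative exponents. Suppose that $E$ is nonconstant, with largest exponent $\gamma>0$. Then $\Re E(s)\ge ce^{-\gamma\sigma}$ as $\sigma\to-\infty$ along a suitable horizontal line. The inequality $\log\max_{|s|=R/2}|f|\le3T(R,f)$ now gives $T(R,f)\ge ce^{\gamma R/2}$ for all large $R$, contrary to (\ref{growth}). Hence $E$ is constant, and $f$ is a single exponential.

Now let $H$ be an irreducible factor of $Q_0$. By Lemma \ref{count} and (\ref{polya}), the multiple zeros of $Q_0$ in $\Delta_j$ have total multiplicity $o(r_j)$. Since $w(H)>0$, it follows from (\ref{polya}) that some zero $\rho$ of $H$ is a simple zero of $Q_0$. Let $m\in\mathbb Z$ be the order of $f$ at $\rho$, and put $f_1=fH^{-m}$. Then $f_1\in\mathcal D$, and $f_1$ satisfies (\ref{growth}) because $T(R,f_1)\le T(R,f)+O(R)$. Moreover
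\[
g_1:=\frac{f_1'}{f_1}=g-m\frac{H'}H=\frac{P_1}{Q_0}\qquad\text{with }P_1\in\C[\mathcal G],
\]
and $g_1$ is regular at $\rho$.

Take a small circle $\mathcal C$ about $\rho$ with no other zero of $Q_0$ on or inside it. Then $\int_{\mathcal C}g_1\,ds=0$. The common almost periods of $P_1$ and $Q_0$ are relatively dense (see \cite{Be}). So every real interval of a certain fixed length contains an $\omega$ for which $P_1(s+i\omega)$ and $Q_0(s+i\omega)$ are close enough to $P_1(s)$ and $Q_0(s)$ on $\mathcal C$ to ensure two things. First, by Rouch\'e's theorem, $Q_0$ has exactly one zero $\rho_\omega$ inside $\mathcal C+i\omega$ and none on it. Second,
\[
\Bigl|\frac1{2\pi i}\int_{\mathcal C+i\omega}g_1\,ds\Bigr|<1.
\]
The quantity inside the modulus is the order of $f_1$ at $\rho_\omega$. It is an integer, and therefore zero.

Thus the zeros and poles of $f_1$, which all lie among the zeros of $Q_0$, miss at least $cr_j$ of those zeros in $\Delta_j$ for large $j$. By (\ref{polya}) and Lemma \ref{count} applied to $f_1$, the reduced denominator of $g_1$ has width less than $w(Q_0)$. It is therefore a proper divisor of $Q_0$. By induction $f_1$ is of rational type, and so is $f=f_1H^m$.
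\end{proof}

\noindent
{\bf Proof of Theorem \ref{local}.} If $\delta<\infty$, then $g$ is a quotient of exponential polynomials by Lemma \ref{exact}, and $f$ is of rational type by Lemma \ref{integrate}. So if $f$ is not of rational type, then $\delta=+\infty=W(f)$, as asserted.

If $f$ is of rational type, write it in the form (\ref{factor}). Then
\[
g=-\lambda+\sum_{i=1}^km_i\frac{H_i'}{H_i}.
\]
Each $H_i$ has a zero by (\ref{polya}), so $H_i'/H_i$ is not entire and $H_i$ does not divide $H_i'$. The reduced denominator of $g$ in $\C[\mathcal G]$ is therefore $H_1\cdots H_k$, whose width is $W(f)$. Lemma \ref{count} completes the proof. \qed

\end{document}
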